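# Beyond Miyazaki's level criterion: totally unimodular polytopes, perfect graphs, and a complexity dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miyazaki characterized level Hibi rings and proved that the generator degrees of the canonical module of a Hibi ring are consecutive integers. We determine the generator degrees of every graded divisorial ideal over the Ehrhart ring of every polytope defined by a totally unimodular system. They form an interval whose endpoints are given by circuits, and this yields a level criterion for the whole class. For canonical modules of stable set polytopes, the interval property holds for box-perfect graphs, while chordal graphs realize every pattern of gaps. We also prove that levelness of Hibi rings is coNP-complete and find the exact rank at which it becomes so.

## 1. Introduction

Fix a field $\Bbbk$. A *generator* of a monomial module is a member of its minimal monomial generating set. A standard graded Cohen–Macaulay ring is *level* if its canonical module $\omega$ is generated in one degree. Its *type* is the minimal number of generators of $\omega$.

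### Known results

Let $\Pi$ be a finite nonempty poset, and let $\hat\Pi=\Pi\cup\{\hat0,\hat1\}$ be obtained by adjoining a least and a greatest element. The Hibi ring $\Bbbk[\Pi]$ is the Ehrhart ring of the order polytope of $\Pi$. For $x\le y$, let $\rho(x,y)$ be the largest length of a chain from $x$ to $y$. Put
$$h(x)=\rho(\hat0,x),\qquad \delta(x)=\rho(x,\hat1),\qquad r(\Pi)=\rho(\hat0,\hat1).$$
A possibly empty sequence $y_1>x_1<y_2>\dots<y_t>x_t$ in $\Pi$ satisfies *condition N* if $x_j\not\le y_i$ whenever $i<j$. With $x_0=\hat0$ and $y_{t+1}=\hat1$, its *value* is
$$\sum_{i=0}^t\rho(x_i,y_{i+1})-\sum_{i=1}^t\rho(x_i,y_i).$$
Let $r_{\max}$ be the largest such value.

**Miyazaki's theorem** [M2, Theorems 3.9 and 3.12]. *The generator degrees of the canonical module of $\Bbbk[\Pi]$ are exactly the integers from $r(\Pi)$ to $r_{\max}$. In particular, $\Bbbk[\Pi]$ is level if and only if $r_{\max}=r(\Pi)$.*

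Hibi [H] characterized type 1, and [M2] characterizes type 2. The strongest later results that I know are these.

- Miyazaki extended his theorem to the divisorial powers $\omega^{(k)}$ over Hibi rings [M3]. He also treated $\omega^{(\pm1)}$ for chain polytopes, which are the stable set polytopes of comparability graphs [M4].
- Haase, Kohl and Tsuchiya [HKT] gave a criterion by weighted digraphs and showed that levelness of Hibi rings lies in coNP.
- They also proved that an alcoved polytope $P$ of codegree $r$ is level if and only if $(kP)^{(1)}=(rP)^{(1)}+(k-r)P$ for all $k\ge r$. Here $(kP)^{(1)}$ is the convex hull of the interior lattice points of $kP$.

### New results

Let $P=\{x\in\mathbb R^n:Ax\le b\}$ be a lattice polytope of dimension $n\ge1$. Here $A$ is an integer $m\times n$ matrix without zero rows, and $b\in\mathbb Z^m$. For $c\in\mathbb Z^m$ put
$$Q=\{(x,t)\in\mathbb R^{n+1}:Ax\le tb-c\},\qquad Q_t=\{x:(x,t)\in Q\}.$$
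Let $M_c$ be the span of the Laurent monomials with exponents in $Q\cap\mathbb Z^{n+1}$, graded by the *height* $t$.

Then $M_0$ is the Ehrhart ring $\Bbbk[P]$. By the Danilov–Stanley theorem, $M_{\mathbf1}=\omega$, where $\mathbf1=(1,\dots,1)$. Every graded divisorial ideal of $\Bbbk[P]$ is isomorphic, up to a degree shift, to some $M_c$. See [BG, Chapters 4 and 6].

Suppose that $A$ is *totally unimodular*, meaning that all its minors are $0$ or $\pm1$. In suitable lattice coordinates this covers order, alcoved, Gelfand–Tsetlin, flow and transportation polytopes.

A *circuit* is a nonzero row vector $\lambda$ with $\lambda A=0$ and inclusion-minimal support. By total unimodularity we may and do scale it to have entries $0,\pm1$. Call $\lambda$ *admissible* if $\lambda b>0$ and some point of $Q$ satisfies with equality all the inequalities $i$ for which $\lambda_i<0$. Nonnegative circuits are admissible, since $P$ has an interior point. Define
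$$\alpha=\max_{\lambda\text{ nonnegative circuit}}\frac{\lambda c}{\lambda b},\qquad
\beta=\max_{\lambda\text{ admissible circuit}}\frac{\lambda c}{\lambda b}.$$

**Theorem A.** *Let $A$ be totally unimodular. For every $c\in\mathbb Z^m$, the generator degrees of $M_c$ are exactly the integers $d$ with*
$$\lceil\alpha\rceil\le d\le\lceil\beta\rceil.$$
*For $c=\mathbf1$ and $r=\lceil\alpha\rceil$, the following are equivalent:*

1. *$\Bbbk[P]$ is level;*
2. *$\sum_i\lambda_i\le r\,\lambda b$ for every admissible circuit $\lambda$;*
3. *$Q_{r+1}=Q_r+P$.*

For an order polytope, the circuits with $\lambda b>0$ are the simple paths from $\hat0$ to $\hat1$ in the undirected Hasse diagram. For these, $\lambda b=1$, and $\sum_i\lambda_i$ is the number of upward steps minus the number of downward steps. Thus Miyazaki's interval is the case of order polytopes with $c=\mathbf1$. Condition 3 reduces the alcoved criterion of [HKT] to the single value $k=r+1$.

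The stable set polytope $\operatorname{STAB}(G)$ of a graph $G$ is the convex hull of the indicator vectors of its stable sets. Box-perfect graphs, defined in Section 3, include comparability, incomparability and parity graphs [DZZ].

**Theorem B.**

1. *If $G$ is box-perfect, the generator degrees of the canonical module of $\Bbbk[\operatorname{STAB}(G)]$ are consecutive integers.*
2. *Every finite nonempty set of integers is, up to translation, the set of generator degrees of the canonical module of $\Bbbk[\operatorname{STAB}(G)]$ for some chordal, hence perfect, graph $G$.*

Gaps were known for imperfect graphs, such as the 7-cycle; compare [M5].

The next theorem shows that, unless $\mathrm P=\mathrm{NP}$, Miyazaki's criterion can be replaced by a polynomial-time test exactly up to rank four. In all complexity statements the input is the poset $\Pi$.

**Theorem C.**

1. *Suppose $r(\Pi)\le4$. Then $\Bbbk[\Pi]$ is not level if and only if $\Pi$ contains a zigzag of covers*
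$$y_1\gtrdot x_1\lessdot y_2\gtrdot\dots\lessdot y_t\gtrdot x_t\qquad(t\ge1)$$
*such that $h(y_1)=\delta(x_t)=3$, $\ \delta(x_i)=h(y_{i+1})=2$ for $1\le i<t$, and no $z$ satisfies $x_t<z<y_1$. This can be tested in polynomial time.*
2. *For each fixed $r\ge5$, deciding whether $\Bbbk[\Pi]$ is level is coNP-complete on posets with $r(\Pi)=r$.*

Finally, we extend the recognition of types 1 and 2 to every type.

**Theorem D.** *Given $\Pi$ and $k$, one can decide in time polynomial in $|\Pi|$ and $k$ whether $\Bbbk[\Pi]$ has type at most $k$, and if so list all generators of $\omega$. Computing the type is nevertheless #P-hard, even for level Hibi rings with $r(\Pi)=4$.*

## 2. Totally unimodular systems

We begin without assuming total unimodularity. The polyhedron $Q$ is nonempty, and its recession cone is the pointed cone $C$ over $P\times\{1\}$. Hence $Q=B+C$, where $B$ is the convex hull of the vertices of $Q$, and every nonempty face of $Q$ contains a vertex.

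Let $t_{\min}$ and $t_{\max}$ be the least and greatest heights of vertices of $Q$. For $c=\mathbf1$, these are closely related to the $\mathbb Q$-codegree and the nef value of polyhedral adjunction theory [DHNP]. The polytope $Q_t$ is nonempty exactly when $t\ge t_{\min}$, and
$$Q_t+uP\subseteq Q_{t+u}\qquad(u\ge0).\tag{1}$$

**Lemma 1.** *For $d\ge t_{\min}$, we have $Q_d=Q_{d-1}+P$ if and only if $d-1\ge t_{\max}$.*

*Proof.* Suppose $d-1\ge t_{\max}$, and let $x\in Q_d$. Write $(x,d)=(y,t)+(d-t)(p,1)$ with $(y,t)\in B$ and $p\in P$. Since $d-t\ge1$, we have $x-p\in Q_{d-1}$. Together with (1), this proves equality.

Now suppose $d-1<t_{\max}$. If $Q_{d-1}$ is empty, equality fails, so assume $d-1\ge t_{\min}$. Choose a linear form $\ell$ whose minimum on $Q$ is attained only at one vertex, of height $t_{\max}$. Then $\ell$ is positive on $C\setminus\{0\}$, so
$$\kappa=\min_{p\in P}\ell(p,1)>0.$$
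The function $f(t)=\min_{x\in Q_t}\ell(x,t)$ is convex on $[t_{\min},\infty)$ and is smallest at $t_{\max}$.

The equality $Q_d=Q_{d-1}+P$ would give $f(d)=f(d-1)+\kappa$. But if $d\le t_{\max}$, convexity gives $f(d)\le f(d-1)$. If $d>t_{\max}$, then (1) gives
$$f(d)\le f(t_{\max})+(d-t_{\max})\kappa<f(d-1)+\kappa.$$
So equality fails in both cases. ∎

**Proposition 2.** *Suppose that $\Bbbk[P]$ is generated in degree one and that, for every integer $d$:*

- **(I)** *all vertices of $Q_d$ are lattice points;*
- **(II)** *every lattice point of $Q_{d-1}+P$ is the sum of a lattice point of $Q_{d-1}$ and a lattice point of $P$.*

*Then the generator degrees of $M_c$ are exactly the integers from $\lceil t_{\min}\rceil$ to $\lceil t_{\max}\rceil$.*

*Proof.* By (II), the generators of degree $d$ correspond to the lattice points of $Q_d$ outside $Q_{d-1}+P$. The latter set is convex. If it is a proper subset of $Q_d$, it misses a vertex of $Q_d$, which is a lattice point by (I).

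Thus there is a generator of degree $d$ exactly when $Q_d\ne Q_{d-1}+P$. By Lemma 1, this means $t_{\min}\le d<t_{\max}+1$. ∎

Note that (II) for $c=0$ implies that $\Bbbk[P]$ is generated in degree one.

**Proof of Theorem A.** By the Hoffman–Kruskal theorem [S, Chapter 19], a polytope defined by a totally unimodular matrix and an integer right-hand side has integer vertices. This gives (I).

For (II) we use the argument of Baum and Trotter (see the same chapter). If $x$ is a lattice point of $Q_{d-1}+P$, then the polytope
$$\{p:Ap\le b,\ \ -Ap\le(d-1)b-c-Ax\}$$
is nonempty and has a totally unimodular matrix. It therefore contains a lattice point $p$, and $x=(x-p)+p$ is the required decomposition. This works for all $c$, including $c=0$. By Proposition 2, it remains to show that $t_{\min}=\alpha$ and $t_{\max}=\beta$.

By Farkas' lemma, $Q_t\neq\emptyset$ if and only if $\lambda(tb-c)\ge0$ for all $\lambda\ge0$ with $\lambda A=0$. The cone of these vectors is generated by the nonnegative circuits. Hence $t_{\min}=\alpha$.

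For $(x,t)\in Q$, let $s=tb-c-Ax\ge0$ be the slack vector. Every circuit satisfies
$$\lambda s=t\,\lambda b-\lambda c.\tag{2}$$
If $\lambda$ is admissible, the equations $s_i=0$ for $\lambda_i<0$ define a nonempty face of $Q$. At a vertex of this face, $\lambda s\ge0$. By (2), its height is at least $\lambda c/\lambda b$. Thus $t_{\max}\ge\beta$.

Conversely, take a vertex of height $t_{\max}$. Choose $n+1$ linearly independent rows $(A_i,b_i)$ whose inequalities are tight there. The corresponding rows $A_i$ have rank $n$, so they have a unique linear dependence up to scaling. It is a circuit $\lambda$. Independence of the rows $(A_i,b_i)$ gives $\lambda b\ne0$, and we choose the sign so that $\lambda b>0$. The vertex shows that $\lambda$ is admissible, and (2) gives $t_{\max}=\lambda c/\lambda b\le\beta$.

Finally, each of conditions 1–3 is equivalent to $\beta\le r$. For condition 3 this is Lemma 1. ∎

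Write $\Delta(P)$ for the set of generator degrees of the canonical module of $\Bbbk[P]$. In the next two corollaries, brackets denote intervals of integers.

**Corollary 3.** *Let $P$ and $P'$ be as in Theorem A, with $\Delta(P)=[r,s]$ and $\Delta(P')=[r',s']$. For every integer $k\ge1$,*
$$\Delta(kP)=\big[\lceil r/k\rceil,\lceil s/k\rceil\big],\qquad
\Delta(P\times P')=\big[\max(r,r'),\max(s,s')\big].$$
*In particular, the $k$-th Veronese subring of $\Bbbk[\Pi]$ is level if and only if $\lceil r(\Pi)/k\rceil=\lceil r_{\max}/k\rceil$.*

*Proof.* Replacing $b$ by $kb$ divides all vertex heights by $k$. The slices for the product are $Q_d\times Q'_d$. When such a slice is nonempty, the equality of Lemma 1 holds for it exactly when it holds for both factors. ∎

**Corollary 4.** *Let $P$ be the polytope of nonnegative $p\times q$ matrices with positive integer row sums $u_i$ and column sums $v_j$, where $p,q\ge2$ and $\sum u_i=\sum v_j$. Then $\Delta(P)=[\lceil\alpha\rceil,\lceil\beta\rceil]$, where*
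$$\alpha=\max_{i,j}\Big\{\frac q{u_i},\frac p{v_j}\Big\},\qquad
\beta=\max_{u(I)>v(J)}\frac{q|I|-p|J|}{u(I)-v(J)}.$$
*Here $I$ and $J$ are sets of rows and columns, and $u(I),v(J)$ are the corresponding sums.*

*Proof.* Use the upper left $(p-1)\times(q-1)$ block as lattice coordinates. Up to signs, the rows of $A$ are the indicators of the entries, the rows, the columns and the whole of this block. These sets form a union of two laminar families, so $A$ is totally unimodular.

Subtracting 1 from every entry identifies $Q_t$ with the set of nonnegative matrices with margins $tu_i-q$ and $tv_j-p$. This set is nonempty exactly when all margins are nonnegative, which gives $\alpha$.

A vertex of $Q$ has at least $(p-1)(q-1)+1$ zero entries. Its support, viewed as a bipartite graph on the rows and columns, is therefore disconnected. Suppose every component $(I,J)$ had $u(I)=v(J)$. Then some real matrix supported on this graph would have margins $u,v$, and we could move the vertex in both directions along that matrix. This is impossible, so some component has $u(I)>v(J)$. Equating its row and column totals shows that the height of the vertex is the displayed ratio.

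Conversely, suppose the ratio for $(I,J)$ is $t\ge\alpha$. Then $Q_t$ contains a matrix supported on $(I\times J)\cup(I^c\times J^c)$. The face of $Q$ consisting of such matrices lies at height $t$, so it contains a vertex of that height. ∎

## 3. Perfect graphs

For a perfect graph $G$, the polytope $P=\operatorname{STAB}(G)$ is defined by
$$x\ge0,\qquad x(K)\le1\quad\text{for all maximal cliques }K,\tag{3}$$
where $x(K)=\sum_{v\in K}x_v$; see [C]. The graph is *box-perfect* if (3) remains totally dual integral after adding arbitrary rational lower and upper bounds on the variables [DZZ].

Condition (II) holds for every perfect graph and every $c$. Indeed, write (3) as $Ax\le b$. Let $x$ be a lattice point with $x-p\in Q_{d-1}$ for some $p\in P$. The slack $s=db-c-Ax$ is an integer vector with $s\ge b-Ap\ge0$.

Choose a vertex $p'$ of the smallest face of $P$ containing $p$. Then $b-Ap'$ is a $0/1$ vector that vanishes wherever $s$ does. Thus $s\ge b-Ap'$, which says that $x-p'\in Q_{d-1}$. This proves (II). In particular, $\Bbbk[P]$ is generated in degree one.

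**Proof of Theorem B(1).** For $c=\mathbf1$, the polytope $Q_d$ is defined by $x\ge\mathbf1$ and $x(K)\le d-1$. If it is nonempty, then $d>1$. Its system is obtained from (3) by adding the bounds $x_v\ge1/(d-1)$ and multiplying all right-hand sides by $d-1$.

This system is totally dual integral and has an integer right-hand side. By the Edmonds–Giles theorem [S, Chapter 22], $Q_d$ has integer vertices. Now apply Proposition 2. ∎

**Proof of Theorem B(2).** Translate the given set to $\{0,g_1,\dots,g_k\}$ with all $g_i>0$. If $k=0$, take a one-vertex graph.

Otherwise, take disjoint sets $T_i$ with $|T_i|=g_i+1$. Put $V=\bigcup_i T_i$ and $N=|V|$. Let $\mathcal E$ be the family of subsets of $V$ containing exactly one element of each $T_i$.

Make $V$ a clique. For each $E\in\mathcal E$, add a clique $S_E$ of $k+1$ new vertices and join all of them to $V\setminus E$. The new vertices are simplicial, and deleting them leaves a clique, so the resulting graph $G$ is chordal. Its maximal cliques are $V$ and the sets $K_E=S_E\cup(V\setminus E)$, which have size $N+1$.

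Write the exponent of a monomial of $\omega$ as $(\mathbf1+y,\ N+2+e)$. The conditions on the integer vector $(y,e)$ are
$$y\ge0,\qquad y(V)\le e+1,\qquad y(K_E)\le e\quad(E\in\mathcal E).$$
Call a maximal clique *tight* if its inequality is an equality. The monomial fails to be a generator exactly when some stable subset of $\operatorname{supp}y$, possibly empty, meets all tight cliques. We show that generators occur exactly for $e\in\{0,g_1,\dots,g_k\}$.

The least possible value of $e$ is $0$, and $(y,e)=(0,0)$ gives a generator. Next, let $e=g_i$ and let $y$ be the indicator of $T_i$. Every $K_E$ is tight. A stable subset of $T_i$ has at most one element $v$, and $v\notin K_E$ whenever $v\in E$. So this is also a generator.

Conversely, let $(y,e)$ give a generator with $e>0$. Put
$$\mathcal E_0=\{E\in\mathcal E:y(V\setminus E)=e\}.$$
For every tight $K_E$ with $E\notin\mathcal E_0$, we can choose $u_E\in S_E\cap\operatorname{supp}y$. Let $T=V\cap\operatorname{supp}y$.

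If $T$ were empty, then $\mathcal E_0$ would be empty and $V$ would not be tight. The $u_E$ would then form a stable set meeting every tight clique. Hence $T\ne\emptyset$.

Every $v\in T$ belongs to some $E_v\in\mathcal E_0$. Otherwise
$$\{v\}\cup\{u_E:K_E\text{ is tight and }v\in E\}$$
would be a stable subset of $\operatorname{supp}y$ meeting every tight clique. It follows that
$$1\le y_v\le y(E_v)=y(V)-e\le1.$$
Thus $y_v=1$, $\ E_v\cap T=\{v\}$, and $|T|=y(V)=e+1$.

For every $E\in\mathcal E$ we now have $y(E)=y(V)-y(V\setminus E)\ge1$. So $T$ meets every member of $\mathcal E$, and therefore contains some $T_i$. For $v\in T$, the set $E_v$ meets $T_i$ and meets $T$ only in $v$. Hence $v\in T_i$. This proves $T=T_i$ and $e=g_i$. ∎

For example, $k=1$ and $g_1=2$ give a chordal graph on nine vertices with generator degrees exactly $5$ and $7$.

## 4. Hibi rings of rank at most four

**Proof of Theorem C(1).** Put $r=r(\Pi)\le4$, and call a zigzag as in the statement *bad*.

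Suppose a bad zigzag exists. Then $r=4$, because $h(y_1)=3$. Take a shortest bad zigzag. We claim that it satisfies condition N.

Suppose $x_j\le y_i$ with $i<j$. Since $h(y_j)=2$, the element $x_j$ is minimal in $\Pi$, so $x_j\ne y_i$. Moreover, $x_j\lessdot y_i$. This follows from $h(y_i)=2$ if $i>1$, from $\delta(x_j)=2$ if $j<t$, and from the last condition on the zigzag if $(i,j)=(1,t)$. Passing directly from $y_i$ to $x_j$ then gives a shorter bad zigzag, a contradiction.

The value of the zigzag is $3+3+(t-1)-t=5$. By Miyazaki's theorem, the ring is not level.

Conversely, suppose the ring is not level. Take a shortest sequence with condition N whose value $v$ exceeds $r$. It is nonempty. If $t=1$, then
$$r+1\le h(y_1)+\delta(x_1)-\rho(x_1,y_1)\le2r-3.$$
So $r=4$, $\ h(y_1)=\delta(x_1)=3$ and $x_1\lessdot y_1$. The sequence is a bad zigzag.

Now let $t\ge2$. Define partial sums by
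$$p_1=h(y_1),\qquad q_i=p_i-\rho(x_i,y_i),\qquad p_{i+1}=q_i+\rho(x_i,y_{i+1}),$$
so that $v=q_t+\delta(x_t)$.

Fix $1\le i<t$. The prefix ending at $x_i$ and the suffix starting at $y_{i+1}$ both satisfy condition N. Their values are $q_i+\delta(x_i)$ and $v-p_{i+1}+h(y_{i+1})$, and both are at most $r$ by minimality. Hence
$$3\le h(y_{i+1})+1\le p_{i+1}=q_i+\rho(x_i,y_{i+1})\le q_i+\delta(x_i)-1\le r-1\le3.$$
Equality holds throughout. So $r=4$, $\ h(y_{i+1})=2$ and $p_{i+1}=3$. It follows that $\rho(x_i,y_{i+1})=1$, $\ q_i=2$ and $\delta(x_i)=2$.

These values of $h$ and $\delta$ force every step of the sequence to be a cover. Therefore $h(y_1)=q_1+1=3$ and $q_t=2$. Since $v\ge5$, we get $\delta(x_t)=3$. Condition N gives $x_t\not\le y_1$. So the sequence is a bad zigzag.

For each choice of the endpoints $y_1,x_t$, the existence of a bad zigzag is a reachability question in the Hasse diagram. This gives a polynomial-time test. ∎

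In particular, $\Bbbk[\Pi]$ is level when $r\le3$, as also follows from [M1].

## 5. Levelness is coNP-complete from rank five on

### Labellings

The monomials of the canonical module of $\Bbbk[\Pi]$ correspond to *labellings*, that is, strictly increasing maps $\nu:\hat\Pi\to\mathbb Z$ with $\nu(\hat0)=0$. The degree is $\nu(\hat1)$. A cover $x\lessdot y$ is *tight* if $\nu(y)-\nu(x)=1$.

Let $D(\nu)$ be the digraph on $\hat\Pi$ with a downward arc along every cover and an upward arc along every tight cover. The next lemma is a form of [M2, Lemmas 3.2 and 3.3].

**Lemma 5.** *A labelling $\nu$ is a generator if and only if $\hat1$ is reachable from $\hat0$ in $D(\nu)$. In that case every element is reachable from $\hat0$.*

*Proof.* The degree-one monomials of the ring correspond to the indicators $\chi_F$ of upward closed sets $F$ containing $\hat1$ but not $\hat0$. The map $\nu-\chi_F$ is a labelling exactly when no upward arc enters $F$. A set is upward closed exactly when no downward arc enters it.

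Thus $\nu$ is not a generator exactly when some set containing $\hat1$ but not $\hat0$ has no entering arc. This says that $\hat1$ is unreachable. The last assertion follows by moving downward from $\hat1$. ∎

**Lemma 6.** *The ring $\Bbbk[\Pi]$ is not level if and only if some labelling of degree greater than $r(\Pi)$ has a simple undirected path of tight covers from $\hat0$ to $\hat1$.*

*Proof.* Such a labelling is a generator by Lemma 5, so the ring is not level.

Conversely, here $Q$ consists of the real maps $\nu$ with $\nu(\hat0)=0$ that increase by at least 1 along each cover. If the ring is not level, Section 2 gives a vertex $\nu$ of $Q$ of height greater than $r(\Pi)$. Its graph of tight covers is connected, since otherwise we could shift a component avoiding $\hat0$ slightly in both directions. Hence $\nu$ is integral and has the required path. ∎

### A colouring problem

Let $\Phi$ be a nonempty Boolean formula in conjunctive normal form. By adding clauses $v\vee\neg v$, we may assume that both literals of each variable occur.

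Number the occurrences of literals $1,\dots,N$ so that the occurrences of each literal are consecutive. Call the variables and the clauses *slots*, and number them $1,\dots,L$. An *item* is either a literal or an occurrence. Give each item $e$ an interval $J(e)\subseteq\{1,\dots,N\}$ and a slot $\sigma(e)$ as follows.

- For a literal, $J(e)$ is the set of its occurrences and $\sigma(e)$ is its variable.
- For the occurrence $i$, $\ J(e)=\{i\}$ and $\sigma(e)$ is its clause.

A red–blue colouring of the items is *good* if the intervals of the red items cover $\{1,\dots,N\}$ and every slot has a blue item.

**Lemma 7.** *The formula $\Phi$ is satisfiable if and only if a good colouring exists.*

*Proof.* Given a satisfying assignment, colour the true literals and the occurrences of false literals red. Colour all other items blue. This colouring is good.

Conversely, in a good colouring each variable has at most one red literal. Choose an assignment making all red literals true. Each clause contains a blue occurrence $i$. Since $i$ is covered by the interval of a red item, its literal is red and hence true. ∎

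### The poset

Take the sets
$$X=\{u_0,\dots,u_N\}\cup\{x_e:e\text{ an item}\},\qquad
Y=\{w_0,\dots,w_L\}\cup\{y_e:e\text{ an item}\}.$$
Let $\Pi=X\cup Y\cup\{p,z,q\}$. Its order is generated by the *core relations*
$$\begin{aligned}
u_i&<w_j&&\text{for all }i,j,\\
x_e&<y_e&&\text{for all }e,\\
u_{i-1},\,u_i&<y_e&&\text{for }i\in J(e),\\
x_e&<w_{\sigma(e)-1},\,w_{\sigma(e)}&&\text{for all }e,
\end{aligned}$$
together with
$$p<u_0,\qquad u_N<z<w_0,\qquad w_L<q.$$
All core relations go from $X$ to $Y$. Since $N,L\ge1$, a longest chain of $\Pi$ is $p<u_0<w_L<q$. Thus $r(\Pi)=5$.

**Proposition 8.** *The ring $\Bbbk[\Pi]$ is not level if and only if a good colouring exists.*

*Proof.* Given a good colouring, define
$$\nu(\hat0)=0,\quad\nu(p)=1,\quad\nu(u_i)=2,\quad\nu(z)=3,\quad\nu(w_j)=4,\quad\nu(q)=5,\quad\nu(\hat1)=6,$$
and
$$(\nu(x_e),\nu(y_e))=\begin{cases}(2,3)&\text{if $e$ is red},\\(3,4)&\text{if $e$ is blue}.\end{cases}$$
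This is a labelling. A red item with $i\in J(e)$ joins $u_{i-1}$ to $u_i$ by tight covers through $y_e$. A blue item with $\sigma(e)=j$ joins $w_{j-1}$ to $w_j$ by tight covers through $x_e$. Thus tight covers connect
$$\hat0,\ p,\ u_0,\dots,u_N,\ z,\ w_0,\dots,w_L,\ q,\ \hat1.$$
By Lemma 6, the ring is not level.

Conversely, take a labelling $\nu$ of degree at least 6 and a simple tight path, as in Lemma 6. Define
$$g=\begin{cases}
0&\text{on }\{\hat0,p\},\\
1&\text{on }X\cup\{z\},\\
2&\text{on }Y,\\
3&\text{on }\{q,\hat1\}.
\end{cases}$$
The function $g$ increases by exactly 1 along every cover of $\hat\Pi$, except for the three *special* covers
$$\hat0\lessdot p,\qquad u_N\lessdot z,\qquad q\lessdot\hat1,$$
along which it is constant. Hence $f=\nu-g$ is weakly increasing. It increases by 1 along a tight special cover and is constant along every other tight cover.

Since $f(\hat0)=0$ and $f(\hat1)\ge3$, the simple path traverses all three special covers upward. Each of $p,z,q$ has just two neighbours in the Hasse diagram of $\hat\Pi$. So the path has the form
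$$\hat0,\ p,\ W_1,\ z,\ W_2,\ q,\ \hat1,$$
where $W_1$ runs from $u_0$ to $u_N$ and $W_2$ runs from $w_0$ to $w_L$, both along core relations. We have $f=1$ on $W_1$ and $f=2$ on $W_2$. Therefore
$$\text{no element of $W_2$ is less than or equal to an element of $W_1$.}\tag{4}$$

We need two observations.

**(a)** *If $W_1$ contains no $w_j$, then the intervals $J(e)$ with $y_e\in W_1$ cover $\{1,\dots,N\}$, and $W_2$ contains no $u_i$.*

After deleting all $w_j$ from the graph of core relations, every $x_e$ is a leaf. So $W_1$ alternates between elements $u_i$ and elements $y_e$. For each $1\le i\le N$, it has three consecutive vertices $u_a,y_e,u_{a'}$ with $a<i\le a'$. Since $J(e)$ is an interval, $i\in J(e)$. In particular, every $u_i$ lies below an element of $W_1$. By (4), no $u_i$ lies on $W_2$.

**(b)** *If $W_2$ contains no $u_i$, then every slot has an item $e$ with $x_e\in W_2$, and $W_1$ contains no $w_j$.*

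After deleting all $u_i$, every $y_e$ is a leaf, and the only other neighbours of $x_e$ are $w_{\sigma(e)-1}$ and $w_{\sigma(e)}$. So
$$W_2=(w_0,x_{e_1},w_1,\dots,x_{e_L},w_L),\qquad \sigma(e_j)=j.$$
As $W_1$ and $W_2$ are disjoint, (b) follows.

Since $u_i<w_j$ for all $i,j$, statement (4) shows that at least one of the hypotheses of (a) and (b) holds. Each implies the other, so both hold.

Colour $e$ red if $y_e\in W_1$, and blue otherwise. By (a), the red intervals cover $\{1,\dots,N\}$. By (b), every slot has an item $e$ with $x_e\in W_2$. This item is blue, by (4) and $x_e<y_e$. So the colouring is good. ∎

**Proof of Theorem C(2).** The problem lies in coNP [HKT]: a sequence with condition N and value greater than $r$ certifies non-levelness.

The poset above is constructed from $\Phi$ in polynomial time. By Lemma 7 and Proposition 8, its Hibi ring is level exactly when $\Phi$ is unsatisfiable. This proves the case $r=5$.

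Adjoining a new greatest element to $\Pi$ raises $r$ by one and adjoins a polynomial variable to the Hibi ring. This does not affect levelness, so the result follows for all $r\ge5$. ∎

## 6. Listing the generators

Let $\nu$ be a labelling and let $v\ne\hat0$. Let $U$ be the set of elements reachable from $v$ by upward arcs of $D(\nu)$, including $v$ itself. No tight cover leads upward out of $U$, so $\nu+\chi_U$ is again a labelling. Call it the *push* of $\nu$ at $v$.

**Lemma 9.** *Let $\nu\ne\mu$ be generators with $\nu\le\mu$ pointwise. Then some push $\nu'$ of $\nu$ is a generator with $\nu'\le\mu$ pointwise.*

*Proof.* By Lemma 5, there is a directed path in $D(\mu)$ from $\hat0$ to an element where $\nu<\mu$. Stop it at the first such element $v$. Its last arc $u\to v$ is downward, because otherwise
$$\nu(v)\ge\nu(u)+1=\mu(u)+1=\mu(v).$$

Let $\nu'=\nu+\chi_U$ be the push at $v$. The difference $\mu-\nu$ is weakly increasing along upward arcs of $D(\nu)$, so it is positive on $U$. Hence $\nu\le\nu'\le\mu$.

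In particular, $\nu'=\mu$ at all vertices of the chosen path before $v$. Since its last arc is downward, the whole path lies in $D(\nu')$. Arcs within $U$ are unchanged, so all of $U$ is reachable from $\hat0$ in $D(\nu')$.

Now take a path from $\hat0$ to $\hat1$ in $D(\nu)$. If it avoids $U$, it remains a path in $D(\nu')$. Otherwise, the part starting at its last vertex in $U$ remains a path, because every arc of $D(\nu)$ leaving $U$ is downward. In both cases $\hat1$ is reachable from $\hat0$ in $D(\nu')$. By Lemma 5, $\nu'$ is a generator. ∎

**Proof of Theorem D.** The labelling $h$ is pointwise least among all labellings, so it is a generator. By Lemma 9 and induction, every generator is obtained from $h$ by a sequence of pushes passing only through generators.

Start a search at $h$. For each generator found, form its $|\Pi|+1$ pushes, test them by Lemma 5, and keep the new generators. Stop when the search is exhausted or when $k+1$ generators have been found.

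By Lemma 5, the values of a generator are at most $|\Pi|+1$, since each element is reached by a simple path along which $\nu$ rises by at most 1 per step. So the search takes time polynomial in $|\Pi|$ and $k$.

For hardness, we use the theorem of Provan and Ball [PB] that counting stable sets in bipartite graphs is #P-complete. An isolated vertex only doubles the count, so let $G$ be bipartite with sides $X,Y$ and no isolated vertices. Order its vertices by $x<y$ for each edge $xy$ with $x\in X$ and $y\in Y$. Let $\Pi$ be the disjoint union of this poset and a three-element chain.

Then $r(\Pi)=4$. A bad zigzag would have to start at the top of the added chain, and that chain contains none. By Theorem C(1), $\Bbbk[\Pi]$ is level. Its type is therefore the number of labellings of degree 4.

Such a labelling is determined on the added chain. It takes values in $\{1,2\}$ on $X$ and in $\{2,3\}$ on $Y$, subject only to the condition that the vertices with value 2 form a stable set. So the type equals the number of stable sets of $G$. ∎
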